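\documentclass[12pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title[Non-rigidity of extensions with free quotient]{A short proof of profinite non-rigidity for extensions with free quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

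\begin{document}

\begin{abstract}
We give a short, elementary proof of Piwek's theorems on non-isomorphic
semidirect products $N \rtimes F_m$ with a common profinite completion.
For $m=2$ a single explicit construction gives an infinite family whenever
$N$ is free or free abelian of rank $\ge 4$, or an orientable surface group
of genus $\ge 2$. Its members are told apart by the trace of a
$2\times 2$ matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Context and related results}

A residually finite group need not be determined by its finite quotients.
Two lines of work bear on this paper: the construction of families of groups
with the same finite quotients, and the search for groups with many
inequivalent generating pairs.

\subsubsection{Families with a common completion}

Baumslag \cite{Baumslag} found two non-isomorphic groups $(\Z/25)\rtimes\Z$
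with the same finite quotients, and Pickel \cite{Pickel} found an infinite
family of finitely presented metabelian groups of this kind. Grunewald and
Zalesskii \cite{GZ} studied the question for several classes of extensions.

Piwek \cite{Piwek} obtained infinite families of the form $N\rtimes F_2$,
where $N$ is free of rank $\ge 10$, a surface group of genus $\ge 5$, or free
abelian of rank $\ge 12$. He first proved a general criterion, which turns
inequivalent generating tuples of a subgroup $T<\aut(N)$ into non-isomorphic
groups with the same completion. He then applied it to the torus link group
$\gen{x,y\mid x^3=y^3}$. This application rests on Zieschang's classification
of the generating pairs of that group \cite{Zieschang} and on Schreier's
description of its automorphisms. It also needs an embedding into a wreath
product, which is realised separately for each of the three types of $N$.

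\subsubsection{Inequivalent generating pairs}

Other suitable groups $T$ have been found since. Infinitely many Nielsen
classes of generating pairs were constructed by Hirose and Monden \cite{HM}
in mapping class groups of genus $\ge 8$, and by Kapovich \cite{Kapovich} in
$\out(F_n)$ and $\GL_n(\Z)$ for $n\ge 8$. Yang \cite{Yang} extended these
results to genus $\ge 2$ and $n\ge 3$. All three papers separate the pairs by
the action of their commutators on homology. Much of the work lies in showing
that the pairs generate. Yang, for instance, uses roots of Dehn twists and of
Nielsen automorphisms together with generation theorems of Korkmaz and
Gersten, and treats surfaces and free groups separately.

\subsection{Results of this paper}

We reprove both main theorems of \cite{Piwek}. They concern groups $N$ with
the following property.
\begin{itemize}
\item[(C)] If $1\ne M\triangleleft N$, then $C_N(M)$ has no non-abelian free
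subgroup.
\end{itemize}
A bar denotes passage from $\aut(N)$ to $\out(N)$. The first theorem is
Piwek's criterion.

\begin{thmx}\label{thm:A}
Suppose that $N$ is finitely generated, residually finite and satisfies
\textup{(C)}, that $T<\aut(N)$ is not free, and that $m\ge2$. Let
$\varphi_i\colon F_m\twoheadrightarrow T$ be surjections such that
$\delta\circ\overline{\varphi_i}\ne\overline{\varphi_j}\circ\varepsilon$
whenever $i\ne j$, $\delta\in\aut(\overline T)$ and
$\varepsilon\in\aut(F_m)$.

Then every $G_i=N\rtimes_{\varphi_i}F_m$ is residually finite, and for
$i\ne j$ we have $G_i\not\cong G_j$ but $\widehat{G_i}\cong\widehat{G_j}$.
\end{thmx}

The second is his existence theorem, with the bounds $10$, $12$ and $5$
lowered to $4$, $4$ and $2$.

\begin{thmx}\label{thm:B}
Let $N$ be $F_n$ or $\Z^n$ with $n\ge4$, or the fundamental group $\Sigma_n$
of a closed orientable surface of genus $n\ge2$.

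Then there are residually finite groups $G_k=N\rtimes_{\varphi_k}F_2$ of type
$F$, for $k=0,1,2,\ldots$, such that $G_k\not\cong G_l$ but
$\widehat{G_k}\cong\widehat{G_l}$ whenever $k\ne l$.
\end{thmx}

For $N=\Z^4$ the two generators $a,b$ of $F_2$ act by
\[
a\mapsto\begin{pmatrix}S&0\\0&S\end{pmatrix},\quad
b\mapsto\begin{pmatrix}PS^k&0\\0&I\end{pmatrix},\quad\text{where}\quad
P=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
S=\begin{pmatrix}1&1\\1&2\end{pmatrix}.
\]
The other cases use the same formula, lifted to automorphisms of two handles.
The braid relation shows that the image of the action does not depend on $k$.
The second block singles out $b$, up to conjugacy and inversion, among the
primitive elements of $F_2$. The trace of the first block of $b$ then
recovers $k$.

This construction is the main simplification. It handles all three types of
$N$ at once. It requires no classification of generating pairs, no knowledge
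of $\aut(T)$, no embedding theorem and nothing about mapping class groups.
It does not reach $F_3$ and $\Z^3$, for which one can use Yang's pairs
instead.

The overall strategy of fixing the image of the action and varying the
generators is Piwek's. The proof of Theorem~\ref{thm:A} is a shortened form of
his: we work with finite groups in place of profinite ones, and replace his
analysis of normal closures by a look at the intersection of two kernels.
Apart from textbook facts about free groups, surface groups and graphs of
spaces, we quote only two classical results, Theorems~\ref{thm:DFPR}
and~\ref{thm:Nielsen}.

\subsection{Structure of the paper}

Section~\ref{sec:profinite} shows that the completion of $N\rtimes F_m$ depends
only on the image of the action. Section~\ref{sec:detecting} shows that
isomorphisms preserve $N$. Section~\ref{sec:pairs} constructs the actions
$\varphi_k$, and Section~\ref{sec:final} deduces the two theorems.

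Automorphisms are composed as functions, and $[x,y]=xyx^{-1}y^{-1}$. We regard
$N$ and $F_m$ as subgroups of $N\rtimes_\varphi F_m$, with
$wgw^{-1}=\varphi(w)(g)$ for $w\in F_m$ and $g\in N$.

\section{Auxiliary results on finite quotients}\label{sec:profinite}

We compare completions by means of the following standard result.

\begin{theorem}[\cite{DFPR}]\label{thm:DFPR}
Two finitely generated groups with the same finite quotients, up to
isomorphism, have isomorphic profinite completions.
\end{theorem}

The next lemma is due to Gasch\"utz \cite{Gaschutz}. We include Roquette's
counting proof (see \cite[Lemma 17.7.2]{FJ}).

\begin{lemma}\label{lem:gaschutz}
Let $E\twoheadrightarrow D$ be a surjection of finite groups, where $E$ can be
generated by $m$ elements. Then every surjection
$\theta\colon F_m\twoheadrightarrow D$ lifts to a surjection
$F_m\twoheadrightarrow E$.
\end{lemma}

\begin{proof}
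Let $J$ be the kernel of $E\to D$. For a subgroup $B\le E$ mapping onto $D$,
let $c_\theta(B)$ count the lifts of $\theta$ with image $B$. Exactly
$|B\cap J|^m$ lifts have image contained in $B$, and each such image maps onto
$D$. By induction on $|B|$, the number $c_\theta(B)$ is therefore independent
of $\theta$. Finally, $c_\theta(E)>0$ when $\theta$ is a composite
$F_m\twoheadrightarrow E\twoheadrightarrow D$.
\end{proof}

The first assertion below is \cite[Corollary 3.9]{Piwek}, where the method is
credited to \cite{GZ}. The second goes back to Mal'cev.

\begin{proposition}\label{prop:completions}
Let $N$ be finitely generated, let $\varphi_1,\varphi_2\colon F_m\to\aut(N)$
have the same image, and put $G_i=N\rtimes_{\varphi_i}F_m$. Then
$\widehat{G_1}\cong\widehat{G_2}$. If $N$ is residually finite, so is each
$G_i$.
\end{proposition}

\begin{proof}
Since $N$ is finitely generated, each of its finite-index subgroups contains a
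characteristic subgroup of $N$ of finite index.

Let $\pi\colon G_1\twoheadrightarrow\Gamma$ be a finite quotient, and choose
such a characteristic subgroup $N_0\le N\cap\ker\pi$. The induced actions
$\theta_1,\theta_2\colon F_m\to\aut(N/N_0)$ have the same image $D$. The finite
group $E=F_m/(\ker\theta_1\cap\ker\pi)$ maps onto $D$ via $\theta_1$, so it
acts on $N/N_0$, and $\pi$ factors through $(N/N_0)\rtimes E$. By
Lemma~\ref{lem:gaschutz}, $\theta_2$ lifts to a surjection
$\eta\colon F_m\twoheadrightarrow E$. Then $(g,w)\mapsto(gN_0,\eta(w))$ is a
homomorphism of $G_2$ onto $(N/N_0)\rtimes E$, so $\Gamma$ is a quotient of
$G_2$. By symmetry $G_1$ and $G_2$ have the same finite quotients, and
Theorem~\ref{thm:DFPR} applies.

Now let $N$ be residually finite. An element of $G_i$ outside $N$ survives in
a finite quotient of $F_m$. A non-trivial element of $N$ survives in the
finite group $(N/N_0)\rtimes\aut(N/N_0)$ for a suitable $N_0$.
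\end{proof}

\section{Detecting the kernel}\label{sec:detecting}

For $m\ge2$, a non-trivial normal subgroup of $F_m$ is non-abelian and free.
Its centraliser is trivial, since non-trivial elements of $F_m$ have cyclic
centralisers. Thus, of two commuting normal subgroups of $F_m$, one must be
trivial.

The following is a slightly stronger form of the characterisation of $N$ in
\cite[Theorem 4.2]{Piwek}, and the first paragraph of the proof is taken from
there. Similar arguments occur in Johnson's work on surface-by-surface groups
\cite{Johnson}.

\begin{proposition}\label{prop:kernel}
Let $G=N\rtimes_\varphi F_m$, where $N$ satisfies \textup{(C)}, $m\ge2$ and
$\im\varphi$ is not free. If $M\triangleleft G$, $M\cong N$ and
$G/M\cong F_m$, then $M=N$.
\end{proposition}

\begin{proof}
Put $K=\ker\varphi\le F_m$. It is non-trivial because $\im\varphi$ is not free,
so it is a non-abelian free group. It is centralised by $N$ and normalised by
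$F_m$, hence normal in $G$. The images of $N$ and $K$ in $G/M$ are commuting
normal subgroups, so $N\le M$ or $K\le M$. In the first case $N=M$, because
$F_m$ is Hopfian.

Suppose that $K\le M$. Then $M\cap N$ is a normal subgroup of $M$ whose
centraliser in $M$ contains $K$. As $M$ satisfies (C), we get $M\cap N=1$.
Hence $M$ centralises $N$, which gives $M\cap F_m=K$. But then
$\im\varphi\cong F_m/K$ embeds in the free group $G/M$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:actions}
Let $N$ satisfy \textup{(C)}, let $m\ge2$, and let
$\varphi_1,\varphi_2\colon F_m\to\aut(N)$ have non-free images. If
$N\rtimes_{\varphi_1}F_m\cong N\rtimes_{\varphi_2}F_m$, then there are
$\alpha\in\aut(N)$ and $\varepsilon\in\aut(F_m)$ such that
\begin{equation}\label{eq:actions}
\overline\alpha\;\overline{\varphi_1}(w)\;\overline\alpha^{\,-1}
=\overline{\varphi_2}(\varepsilon(w))\qquad\text{for all }w\in F_m.
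\end{equation}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:kernel}, an isomorphism $\beta$ maps $N$ onto $N$. It
therefore induces automorphisms $\alpha$ of $N$ and $\varepsilon$ of the
quotient $F_m$. The automorphism $\alpha\varphi_1(w)\alpha^{-1}$ of $N$ is
conjugation by $\beta(w)$, and $\beta(w)\in N\varepsilon(w)$.
\end{proof}

\section{Infinitely many actions with the same image}\label{sec:pairs}

Throughout this section $N$ is one of the groups in Theorem~\ref{thm:B}, and
$F_2$ has basis $a,b$.

\subsection{Constructing the actions}

Define two automorphisms of the free group on $x,y$ by
\[
p\colon(x,y)\mapsto(xy,\,y),\qquad q\colon(x,y)\mapsto(x,\,yx),
\]
and put $H=\gen{p,q}$ and $s=pq$. Both $p$ and $q$ fix $[x,y]$. They satisfy
the braid relation $pq^{-1}p=q^{-1}pq^{-1}$, as both sides send $(x,y)$ to
$(xyx^{-1},x^{-1})$. Abelianising this relation gives
\begin{equation}\label{eq:s}
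s\in[H,H].
\end{equation}
Write $h_*$ for the matrix of $h\in H$ on the abelianisation $\Z^2$, so that
\[
P=p_*=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
Q=q_*=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
S=s_*=\begin{pmatrix}1&1\\1&2\end{pmatrix}.
\]
The eigenvalues of $S$ are $(3\pm\sqrt5)/2$, so $\det(S^e-I)\ne0$ for every
integer $e\ne0$.

The standard presentation of $N$ has $d\ge4$ generators. Call the first four
$x_1,y_1,x_2,y_2$; for $N=\Sigma_n$ the relator is $\prod_{i=1}^n[x_i,y_i]$.
Let $(h,h')\in H\times H$ act as $h$ on $x_1,y_1$, as $h'$ on $x_2,y_2$, and
trivially on the other generators. This action on the free group of rank $d$
preserves the commutator subgroup and fixes the surface relator. In all three
cases it therefore defines a homomorphism $H\times H\to\aut(N)$, and $(h,h')$
acts on $N^{\mathrm{ab}}=\Z^d$ by $\diag(h_*,h'_*,I_{d-4})$.

For $k\ge0$ define $\psi_k\colon F_2\to H\times H$ by
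\begin{equation}\label{eq:psi}
\psi_k(a)=(s,s),\qquad \psi_k(b)=(ps^k,1).
\end{equation}
Let $\varphi_k\colon F_2\to\aut(N)$ and $\rho_k\colon F_2\to\GL_d(\Z)$ be the
resulting actions on $N$ and on $N^{\mathrm{ab}}$.

The point of the next proof is that $ps^k$ normally generates $H$. Normal
generators of this shape were studied in knot groups by Silver, Whitten and
Williams \cite{SWW}.

\begin{lemma}\label{lem:image}
For every $k$ we have $\im\psi_k=H\times\gen{s}$. Hence all the $\varphi_k$
have the same image $T$. The group $T$ is not free.
\end{lemma}

\begin{proof}
The elements $\psi_k(a^iba^{-i})$, for $i\in\Z$, generate $L\times1$, where
$L$ is generated by the conjugates of $ps^k$ by powers of $s$. Since
$H=\gen{ps^k,s}$, the subgroup $L$ is normal in $H$, and $H/L$ is generated by
the image of $s$. In particular $H/L$ is abelian, so $s\in L$ by \eqref{eq:s},
and $L=H$. Thus $\im\psi_k$ is generated by $H\times1$ and $(s,s)$, and so
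equals $H\times\gen{s}$.

The subgroup $\gen{s}\times\gen{s}\cong\Z^2$ acts faithfully on
$N^{\mathrm{ab}}$, so $T$ contains $\Z^2$.
\end{proof}

\subsection{Distinguishing the actions}

We need one classical fact about the free group of rank two.

\begin{theorem}[{Nielsen \cite{Nielsen}; see \cite[Proposition I.4.5]{LS}}]
\label{thm:Nielsen}
An automorphism of $F_2$ which acts trivially on the abelianisation is inner.
\end{theorem}

\begin{lemma}\label{lem:trace}
Let $k,l\ge0$ and $\varepsilon\in\aut(F_2)$. If the matrices $\rho_k(b)$ and
$\rho_l(\varepsilon(b))$ are conjugate, then $k=l$.
\end{lemma}

\begin{proof}
Let $e$ be the exponent sum of $a$ in $\varepsilon(b)$. By \eqref{eq:psi},
\[
\rho_k(b)=\diag(PS^k,I_2,I_{d-4}),\qquad
\rho_l(\varepsilon(b))=\diag(V,S^e,I_{d-4})
\]
for some $2\times2$ matrix $V$. The first blocks of $\rho_l(\varepsilon(a))$
and $\rho_l(\varepsilon(b))$ generate the non-abelian group $\gen{P,Q}$, so
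$V\ne I$. Conjugacy gives
\[
\rk(V-I)+\rk(S^e-I)=\rk(PS^k-I)\le2.
\]
Hence $S^e-I$ is singular, and so $e=0$.

It follows that $\varepsilon$ acts on the abelianisation of $F_2$ by a
triangular matrix, and agrees there with an automorphism of the form
$(a,b)\mapsto(a^{\pm1}b^j,b^{\pm1})$. By Theorem~\ref{thm:Nielsen},
$\varepsilon(b)$ is conjugate to $b$ or $b^{-1}$. So $\rho_k(b)$ is conjugate
to $\rho_l(b)^{\pm1}$.

Put $t_i=\tr(PS^i)$. A $2\times2$ matrix of determinant $1$ has the same trace
as its inverse, so $t_k=t_l$. Now $t_0=2$ and $t_1=4$, while $S^2=3S-I$ gives
$t_{i+1}=3t_i-t_{i-1}$. The sequence $(t_i)_{i\ge0}$ is thus strictly
increasing, and $k=l$.
\end{proof}

\section{Proofs of the main results}\label{sec:final}

Both theorems now follow from Proposition~\ref{prop:completions} and
Corollary~\ref{cor:actions}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:completions}, the $G_i$ are residually finite and have
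isomorphic completions. If $G_i\cong G_j$, then Corollary~\ref{cor:actions}
gives $\alpha$ and $\varepsilon$ satisfying \eqref{eq:actions} for $\varphi_i$
and $\varphi_j$. Both $\overline{\varphi_i}$ and
$\overline{\varphi_j}\circ\varepsilon$ have image $\overline T$, so conjugation
by $\overline\alpha$ restricts to some $\delta\in\aut(\overline T)$. Then
$\delta\circ\overline{\varphi_i}=\overline{\varphi_j}\circ\varepsilon$, which
forces $i=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The group $N$ is finitely generated and residually finite (see \cite{Hempel}
for surface groups). It satisfies (C), since either it is abelian or its
non-trivial elements have cyclic centralisers. Let $\varphi_k$ be the actions
of Section~\ref{sec:pairs}, and put $G_k=N\rtimes_{\varphi_k}F_2$. By
Lemma~\ref{lem:image} and Proposition~\ref{prop:completions}, the $G_k$ are
residually finite and have isomorphic completions.

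Suppose that $G_k\cong G_l$. As $T$ is not free, Corollary~\ref{cor:actions}
applies. Inner automorphisms act trivially on $N^{\mathrm{ab}}$, so
\eqref{eq:actions} with $w=b$ shows that $\rho_k(b)$ is conjugate to
$\rho_l(\varepsilon(b))$ for some $\varepsilon\in\aut(F_2)$. By
Lemma~\ref{lem:trace}, $k=l$.

It remains to find a finite $K(G_k,1)$. Let $X$ be a finite $K(N,1)$: a rose,
a torus or a surface. Attach two copies of $X\times[0,1]$ to $X$, each by the
identity at one end, and at the other end by a cellular map inducing
$\varphi_k(a)$ or $\varphi_k(b)$ respectively. The resulting finite complex has
fundamental group $G_k$. It is aspherical because it is a graph of aspherical
spaces with $\pi_1$-injective attaching maps \cite[Theorem 1B.11]{Hatcher}.
\end{proof}

\end{document}
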